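\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\x}{\mathbf x}
\newcommand{\vol}{\operatorname{vol}}

\title{Pointwise Riesz Polarization Inequalities for All Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a complex polynomial of degree $n$ bounded by $1$ on the unit circle,
and let $z$ be a point of the circle with $Q(z)\ne0$. We prove that, in the sense
of logarithmic majorization, the zeros of $Q$ are at least as far from $z$ as the
equally spaced zeros of a binomial of norm $1$ that has the same modulus at $z$.
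This gives a sharp bound for the Riesz $p$-potential of $n$ points on the circle,
valid at every point and for every $p>0$. In particular, each point that
maximizes the product of the distances is a good polarization point for all $p$
at once, which solves a problem of Erd\'elyi and Saff. We also deduce a sharp
Jensen inequality for bounded entire functions of exponential type. In $\R^d$ we
construct one set of prescribed volume outside which all Riesz potentials with
$p>d$ obey an explicit bound. The bound is sharp for $d=1$ and gives an upper
estimate for the polarization constant in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega_n=\{\x_1,\dots,\x_n\}$ be a list of $n$ points of a Euclidean space,
repetitions being allowed. For $p>0$ and a compact set $A$, the \emph{Riesz
potential} of $\omega_n$ and the \emph{maximal polarization} of $A$ are
\begin{equation}\label{1.1}
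U_p(\omega_n;\x):=\sum_{j=1}^n\frac1{|\x-\x_j|^p},\qquad
M_n^p(A):=\max_{\omega_n\subset A}\ \min_{\x\in A}U_p(\omega_n;\x).
\end{equation}
To bound $M_n^p(A)$ from above one has to find, for each $\omega_n$, a point of
$A$ at which the potential is small. This paper is about where such points lie,
and whether one point can serve for all $p$.

For the unit circle $\Sp^1$ the quantity $M_n^p$ was determined for $p=2$ by
Ambrus (see \cite{ABE}) and for $p=4$ by Erd\'elyi and Saff \cite{ES}. The
general case is contained in a theorem of Hardin, Kendall, and Saff \cite{HKS}
on convex kernels.

\begin{theorem}[\cite{HKS}]\label{thm:HKS}
For every $p>0$ the maximum $M_n^p(\Sp^1)$ is attained by $n$ equally spaced
points, and by no other configuration.
\end{theorem}

The proofs for $p=2$ and $p=4$ also locate a good point. Given
$\omega_n=\{z_1,\dots,z_n\}\subset\Sp^1$, choose $z_0\in\Sp^1$ so that
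\begin{equation}\label{1.2}
\prod_{j=1}^n|z_0-z_j|=\max_{z\in\Sp^1}\prod_{j=1}^n|z-z_j|.
\end{equation}
Then, for these two exponents,
\begin{equation}\label{1.3}
U_p(\omega_n;z_0)\le M_n^p(\Sp^1).
\end{equation}
Erd\'elyi and Saff \cite[Section 4]{ES} asked for which $p>0$ condition
\eqref{1.2} implies \eqref{1.3}. The two known cases rest on expressing the
potential through finitely many derivatives of a polynomial, which is a feature
of even integer exponents. We are not aware of any further case in the
literature.

In Section 2 we show that the answer is \emph{all} $p>0$. This is a special case
of our main result, Theorem \ref{thm:main}, which applies to polynomials with
arbitrary complex zeros and to an arbitrary point of the circle. It is a chain of
$n$ sharp inequalities, the $k$-th of which concerns the $k$ zeros nearest to the
point. The first is a classical zero-free region, and the last yields a sharp
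inequality of Mahler type. The reason behind them is that, after a change of
variable, the zeros are the eigenvalues of a matrix whose singular values depend
only on the degree and on the modulus of the polynomial at the point. We do not
use Theorem \ref{thm:HKS}, and so we obtain a new proof of it.

In Section 3 we turn to $\R^d$. The leading asymptotics of $M_n^p(A)$ conjectured
in \cite{ES} were established for smooth sets by Borodachov and Bosuwan \cite{BB}
when $p=d$, and by Borodachov, Hardin, Reznikov, and Saff \cite{BHRS} when $p>d$.
In the latter case they are governed by the constant
\begin{equation}\label{1.4}
\sigma_{p,d}:=\lim_{n\to\infty}\frac{M_n^p([0,1]^d)}{n^{p/d}}.
\end{equation}
It is known that $\sigma_{p,1}=2(2^p-1)\zeta(p)$, and it is conjectured in
\cite{BHRS} that $\sigma_{p,2}$ is given by the hexagonal lattice. We do not
settle that conjecture. We show that in every dimension a single point satisfies
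an explicit estimate for all $p>d$, with a constant that equals $\sigma_{p,1}$
when $d=1$.

Sections 4 and 5 contain the proofs of the results of Sections 2 and 3,
respectively.

We mention some related work. Other links between polarization and polynomial
inequalities are developed in \cite{EHS}. The case $p=2$ of Theorem
\ref{thm:HKS} is the planar case of the strong polarization inequality, recently
proved by Mart\'inez and Ortega-Moreno \cite{MO}. Matrix methods were used by
Pereira \cite{P} and Malamud \cite{M} to prove majorization relations of a
different kind, between the zeros and the critical points of a polynomial.

\section{Polarization on the unit circle via singular values}

For $0\le\alpha<\pi/2$ let $r_1\le r_2\le\cdots$ be the moduli of the zeros of
$\cos(x+\alpha)$; that is,
\begin{equation}\label{2.1}
r_{2l-1}:=\bigl(l-\tfrac12\bigr)\pi-\alpha,\qquad
r_{2l}:=\bigl(l-\tfrac12\bigr)\pi+\alpha,\qquad l=1,2,\dots.
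\end{equation}
Our extremal polynomial is
\begin{equation}\label{2.2}
Q_\alpha(z):=\tfrac12\bigl(e^{i\alpha}+e^{-i\alpha}z^n\bigr).
\end{equation}
Its maximum modulus on $\Sp^1$ is $1$, and $Q_\alpha(1)=\cos\alpha$. Its zeros
are the points $\exp(2i(-1)^jr_j/n)$, $1\le j\le n$, whose distances from $1$ are
$2\sin(r_j/n)$. Note that $0<r_j/n\le\pi/2$ for $j\le n$ and that
\begin{equation}\label{2.3}
\prod_{j=1}^n2\sin\frac{r_j}{n}=2\cos\alpha.
\end{equation}
Zeros are always listed according to multiplicity.

\begin{theorem}\label{thm:main}
Let $Q$ be a complex polynomial of degree $n\ge1$ with $|Q|\le1$ on $\Sp^1$. Let
$z\in\Sp^1$ and $|Q(z)|=\cos\alpha$, where $0\le\alpha<\pi/2$. For each zero
$z_j\in\C$ of $Q$ define $\theta_j\in(0,\pi/2]$ by
\begin{equation}\label{2.4}
\sin\theta_j=\frac{|z-z_j|}{1+|z_j|},
\end{equation}
and number the zeros so that $\theta_1\le\dots\le\theta_n$. Then
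\begin{equation}\label{2.5}
\prod_{j=1}^k\tan\frac{\theta_j}{2}\ \ge\ \prod_{j=1}^k\tan\frac{r_j}{2n},
\qquad k=1,2,\dots,n.
\end{equation}
Equality holds for every $k$ when $Q=Q_\alpha$ and $z=1$.
\end{theorem}

The quotient in \eqref{2.4} is the modulus at $z$ of the $j$-th linear factor of
$Q$, divided by its maximum on the circle. If $z_j\in\Sp^1$, then $2\theta_j$ is
the arc distance from $z$ to $z_j$.

\begin{corollary}\label{cor:convex}
Under the hypotheses of Theorem \ref{thm:main}, every convex nondecreasing
function $\varphi$ on $[0,\infty)$ satisfies
\begin{equation}\label{2.6}
\sum_{j=1}^k\varphi\Bigl(\log\cot\frac{\theta_j}{2}\Bigr)\le
\sum_{j=1}^k\varphi\Bigl(\log\cot\frac{r_j}{2n}\Bigr),\qquad k=1,2,\dots,n.
\end{equation}
In particular, for $1\le k\le n$ and $p>0$,
\begin{equation}\label{2.7}
\prod_{j=1}^k\frac{|z-z_j|}{1+|z_j|}\ge\prod_{j=1}^k\sin\frac{r_j}{n}
\qquad\text{and}\qquad
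\sum_{j=1}^k\Bigl(\frac{1+|z_j|}{|z-z_j|}\Bigr)^p\le
\sum_{j=1}^k\Bigl(\sin\frac{r_j}{n}\Bigr)^{-p}.
\end{equation}
\end{corollary}

To state the consequences for polarization, put
\begin{equation}\label{2.8}
F_{n,p}(\alpha):=\sum_{l=1}^n
\Bigl(2\sin\frac{2\alpha+(2l-1)\pi}{2n}\Bigr)^{-p},\qquad|\alpha|<\frac\pi2.
\end{equation}
Thus $F_{n,p}(nt/2)$ is the potential of $n$ equally spaced points, evaluated at
arc distance $|t|<\pi/n$ from the midpoint between two neighbors. The function
$F_{n,p}$ is even, as one sees on replacing $l$ by $n+1-l$. It is convex, because
$\sin^{-p}$ is convex on $(0,\pi)$. Hence it is nondecreasing on $[0,\pi/2)$, and
$F_{n,p}(0)$ is the minimum on $\Sp^1$ of the potential of $n$ equally spaced
points.

\begin{theorem}\label{thm:circle}
Let $\omega_n=\{z_1,\dots,z_n\}\subset\Sp^1$, let $Q(z):=\prod_{j=1}^n(z-z_j)$,
and write $\|Q\|:=\max_{\Sp^1}|Q|$. Let $p>0$.

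\textup{(a)} At every point $z\in\Sp^1\setminus\omega_n$,
\begin{equation}\label{2.9}
U_p(\omega_n;z)\le F_{n,p}\Bigl(\arccos\frac{|Q(z)|}{\|Q\|}\Bigr)
-\frac{p}{2^p}\log\frac{\|Q\|}{2}.
\end{equation}
Here $\|Q\|\ge2$, with equality only when the points are equally spaced. In that
case \eqref{2.9} is an identity.

\textup{(b)} If $z_0$ satisfies \eqref{1.2}, then
\begin{equation}\label{2.10}
U_p(\omega_n;z_0e^{it})\le F_{n,p}(nt/2),\qquad|t|<\pi/n.
\end{equation}

\textup{(c)} In particular, $U_p(\omega_n;z_0)\le F_{n,p}(0)=M_n^p(\Sp^1)$.
Equality holds if and only if the points of $\omega_n$ are equally spaced.
\end{theorem}

Part (c) answers the question of Erd\'elyi and Saff. Part (b) should be compared
with \cite[Theorem 4.2]{ES}, which asserts that the potential is dominated by the
equally spaced one on \emph{some} arc of length $2\pi/n$. For Riesz kernels the
arc centered at $z_0$ has this property, whatever the exponent.

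\begin{remark}
The two ends of the chain \eqref{2.5} connect with known results. For $k=1$ and
$\alpha=0$ it says that no zero on the circle has arc distance less than $\pi/n$
from a point of maximum modulus, as in the lemma of M.~Riesz. For zeros off the
circle it gives the zero-free region of Hylt\'en-Cavallius \cite{HC}. For $k=n$,
the first inequality in \eqref{2.7} together with \eqref{2.3} gives
$\prod_j(1+|z_j|)\le2^{n-1}\|Q\|$ for every monic $Q$. This is the inequality of
Kro\'o and Pritsker \cite{KP} for linear factors. As far as we know, the
intermediate inequalities are new. It is these that control the Riesz sums.
\end{remark}

Letting the degree tend to infinity leads to a result on entire functions. The
passage to the limit follows H\"ormander \cite{H}.

\begin{theorem}\label{thm:entire}
Let $f$ be an entire function of exponential type at most $1$, with $|f|\le1$ on
$\R$ and $|f(0)|=\cos\alpha$, where $0\le\alpha<\pi/2$. Then any $k$ zeros
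$\xi_1,\dots,\xi_k$ of $f$ satisfy
\begin{equation}\label{2.11}
|\xi_1\xi_2\cdots\xi_k|\ge r_1r_2\cdots r_k.
\end{equation}
Consequently, for every $R>0$,
\begin{equation}\label{2.12}
\int_0^{2\pi}\log|f(Re^{it})|\,dt\le
\int_0^{2\pi}\log|\cos(Re^{it}+\alpha)|\,dt.
\end{equation}
\end{theorem}

Theorem \ref{thm:circle} raises a question in higher dimensions. For unit vectors
$\mathbf v_1,\dots,\mathbf v_n$ in $\R^d$, it is proved in \cite{MO} that
$\sum_j\langle\mathbf v_j,\x\rangle^{-2}\le n^2$ at some local maximum point of
$\prod_j|\langle\mathbf v_j,\x\rangle|$ on the unit sphere.

\begin{problem}
For $d\ge3$, does this inequality hold at every global maximum point?
\end{problem}

\section{Polarization in $\R^d$ via partial balayage}

Let $\beta_d$ be the volume of the unit ball $\mathbb B^d$, and let $I_\nu$ and
$K_\nu$ be the modified Bessel functions. For $p>d$ define
\begin{equation}\label{3.1}
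b_{p,d}:=\frac{2^{\,d/2+1-p}}{\Gamma(\frac p2)\,\Gamma(\frac{p-d}2+1)}
\int_0^\infty\frac{t^{\,p-d/2-1}}{I_{d/2}(t)}\,dt.
\end{equation}
The integrand is of order $t^{p-d-1}$ at $0$ and decays exponentially at
infinity, so $b_{p,d}$ is finite. The next theorem is an estimate of the type of
Cartan's lemma, with an exceptional set that does not depend on $p$.

\begin{theorem}\label{thm:cartan}
Let $d\ge1$, $\omega_n\subset\R^d$, and $V>0$. There is a bounded open set
$\Omega\supset\omega_n$ of volume $V$ such that
\begin{equation}\label{3.2}
U_p(\omega_n;\x)\le b_{p,d}\Bigl(\frac{\beta_dn}{V}\Bigr)^{p/d}
\qquad\text{for all }\x\in\R^d\setminus\Omega\text{ and all }p>d.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:Rd}
Let $A\subset\R^d$ be a compact set of positive volume. For every
$\omega_n\subset\R^d$ there is a point $\x_0\in A$ such that
\begin{equation}\label{3.3}
U_p(\omega_n;\x_0)\le b_{p,d}\Bigl(\frac{\beta_dn}{\vol A}\Bigr)^{p/d}
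\qquad\text{for all }p>d.
\end{equation}
In particular,
\begin{equation}\label{3.4}
M_n^p(\mathbb B^d)\le b_{p,d}\,n^{p/d}\quad(n\ge1),\qquad
\sigma_{p,d}\le b_{p,d}\,\beta_d^{p/d}.
\end{equation}
For $d=1$ we have $b_{p,1}\beta_1^p=2(2^p-1)\zeta(p)=\sigma_{p,1}$. On the line,
therefore, the constant in \eqref{3.2} and \eqref{3.3} is best possible for every
$p>1$.
\end{theorem}

\begin{remark}
The estimate for the ball in \cite[(3.12)]{ES} has $(p/(p-d))^{p/d}$ in place of
$b_{p,d}$. The following rounded values for $d=2$ are given only for comparison.
The last column is the hexagonal value of $\sigma_{p,2}/\pi^{p/2}$ conjectured in
\cite{BHRS}, and no valid constant can be smaller.
\[
\begin{array}{c|ccc}
p&(p/(p-2))^{p/2}&b_{p,2}&\text{hexagonal}\\ \hline
3&5.20&3.55&3.35\\
4&4.00&2.65&2.34
\end{array}
\]
We do not expect \eqref{3.4} to be sharp for $d\ge2$.
\end{remark}

\section{Proofs of the results of Section 2}

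Fix $n\ge1$ and $0\le\alpha<\pi/2$, and put
\[
e:=\begin{pmatrix}1\\0\end{pmatrix},\qquad
v:=\begin{pmatrix}\cos\alpha\\ \sin\alpha\end{pmatrix}.
\]
An asterisk denotes the conjugate transpose. Our first lemma is a factorization
familiar from filter theory \cite{V} and from quantum signal processing
\cite{Ha}. We include its short proof.

\begin{lemma}\label{lem:factor}
Let $Q$ be a polynomial of degree at most $n$ with $|Q|\le1$ on $\Sp^1$ and
$Q(1)=\cos\alpha$. There are orthogonal projections $P_1,\dots,P_n$ of rank one
on $\C^2$ such that
\begin{equation}\label{4.1}
Q(z)=e^*(I-P_n+zP_n)\cdots(I-P_1+zP_1)\,v.
\end{equation}
\end{lemma}

\begin{proof}
By the Fej\'er--Riesz theorem there is a polynomial $R$ of degree at most $n$
with $|Q|^2+|R|^2=1$ on $\Sp^1$. After multiplying $R$ by a unimodular constant
we have $R(1)=\sin\alpha$. The vector polynomial
$Y(z):=(Q(z),R(z))^T=\sum_{k=0}^nc_kz^k$ has length $1$ on $\Sp^1$, and $Y(1)=v$.

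The coefficient of $z^n$ in the identity $Y(z)^*Y(z)=1$, $z\in\Sp^1$, gives
$c_0^*c_n=0$. Hence there is an orthogonal projection $P_n$ of rank one with
$P_nc_0=0$ and $P_nc_n=c_n$. Then $(I-P_n+z^{-1}P_n)Y(z)$ is a vector polynomial
of degree at most $n-1$. It has length $1$ on $\Sp^1$, where the matrix factor is
unitary, and it equals $v$ at $z=1$. After $n$ such steps we reach the constant
$v$. Since the inverse of $I-P+z^{-1}P$ is $I-P+zP$, this proves \eqref{4.1}.
\end{proof}

We next introduce an operator that depends only on $n$ and $\alpha$. Call a
sequence $y_0,\dots,y_n\in\C^2$ \emph{admissible} if $y_0\in\C v$ and $e^*y_n=0$.
Since $e^*v=\cos\alpha\ne0$, each $h=(h_1,\dots,h_n)\in(\C^2)^n$ is the sequence
of differences $h_j=y_j-y_{j-1}$ of exactly one admissible sequence, namely the
one with
\[
y_0=-\frac{e^*(h_1+\dots+h_n)}{\cos\alpha}\,v.
\]
Define the linear operator $T$ on $(\C^2)^n$ by
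\[
(Th)_j:=y_j+y_{j-1},\qquad j=1,\dots,n.
\]
If $\mathbf v$ and $\mathbf e$ are the columns formed by $n$ copies of $v$ and of
$e$, respectively, then
\begin{equation}\label{4.2}
T=T_0-\frac{2}{\cos\alpha}\,\mathbf v\mathbf e^*,\qquad\text{where}\quad
(T_0h)_j:=h_j+2\sum_{k<j}h_k.
\end{equation}

\begin{lemma}\label{lem:det}
Let $Q$ be a polynomial of degree $n$ of the form \eqref{4.1}, and define
$\theta_j$ by \eqref{2.4} with $z=1$. Let $S$ be the unitary block diagonal
matrix with blocks $S_j:=2P_j-I$. Then the moduli of the $2n$ eigenvalues of $ST$
are
\[
\cot\frac{\theta_j}2\quad\text{and}\quad\tan\frac{\theta_j}2,\qquad j=1,\dots,n.
\]
\end{lemma}

\begin{proof}
Let $t\in\C\setminus\{\pm1\}$ and $s:=(1+t)/(1-t)$. The matrix $I-tST_0$ is block
lower triangular with diagonal blocks $I-tS_j$. Each $S_j$ has the eigenvalues
$1$ and $-1$, so $\det(I-tST_0)=(1-t^2)^n$. By \eqref{4.2} and the formula for
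the determinant of a rank one perturbation,
\begin{equation}\label{4.3}
\det(I-tST)=(1-t^2)^n\Bigl(1+\frac{\mathbf e^*h}{\cos\alpha}\Bigr),
\qquad h:=2t\,(I-tST_0)^{-1}S\mathbf v.
\end{equation}
Put $u_0:=v$ and $u_j:=v+h_1+\dots+h_j$. The equation $h=tS(T_0h+2\mathbf v)$
says that $u_j-u_{j-1}=tS_j(u_j+u_{j-1})$; that is,
\[
u_j=(I-tS_j)^{-1}(I+tS_j)\,u_{j-1}=s^{-1}(I-P_j+s^2P_j)\,u_{j-1}.
\]
By \eqref{4.1} we get $\cos\alpha+\mathbf e^*h=e^*u_n=s^{-n}Q(s^2)$. As
$Q(1)=\cos\alpha$, formula \eqref{4.3} becomes
\[
\det(I-tST)=(1-t)^{2n}\,\frac{Q(s^2)}{Q(1)}
=\prod_{j=1}^n\frac{(1+t)^2-z_j(1-t)^2}{1-z_j}.
\]
Choose $w_j$ with $w_j^2=z_j$. Since $z_j\ne1$, the number
$\lambda_j:=(1+w_j)/(1-w_j)$ is finite and nonzero. The $j$-th factor above
equals $(1+t\lambda_j)(1+t/\lambda_j)$, so the eigenvalues of $ST$ are
$-\lambda_j$ and $-1/\lambda_j$. Finally,
\[
|\lambda_j|+\frac1{|\lambda_j|}
=\frac{|1+w_j|^2+|1-w_j|^2}{|1-w_j^2|}
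=\frac{2(1+|z_j|)}{|1-z_j|}
=\frac2{\sin\theta_j}
=\cot\frac{\theta_j}2+\tan\frac{\theta_j}2.
\]
Two positive numbers with product $1$ are determined by their sum, and the lemma
follows.
\end{proof}

\begin{lemma}\label{lem:sv}
The singular values of $T$ are $\cot(r_j/(2n))$ and $\tan(r_j/(2n))$,
$j=1,\dots,n$.
\end{lemma}

\begin{proof}
Let
\[
J:=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\qquad
\mathbf J:=\operatorname{diag}(J,\dots,J).
\]
These matrices are Hermitian and unitary. Moreover, $y^*Jy=0$ whenever $y$ is a
complex multiple of a real vector, and both ends of an admissible sequence are of
this kind. Hence, for every $h\in(\C^2)^n$,
\[
\operatorname{Re}\,(h^*\mathbf JTh)
=\operatorname{Re}\sum_{j=1}^n(y_j-y_{j-1})^*J(y_j+y_{j-1})
=y_n^*Jy_n-y_0^*Jy_0=0.
\]
Thus $\mathbf JT$ is skew-Hermitian. The singular values of $T$ are those of
$\mathbf JT$, and so they are the moduli of the eigenvalues of $\mathbf JT$.

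Now $\mathbf J$ is the matrix $S$ of Lemma \ref{lem:det} for the choice
$P_1=\dots=P_n=P:=(I+J)/2$. We have $e^*Pv=e^{-i\alpha}/2$ and
$e^*(I-P)v=e^{i\alpha}/2$, so the corresponding polynomial \eqref{4.1} is
\[
e^*(I-P+z^nP)\,v=Q_\alpha(z).
\]
For this polynomial $\theta_j=r_j/n$, and Lemma \ref{lem:det} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After rotating the variable and multiplying $Q$ by a unimodular constant, we may
assume that $z=1$ and $Q(1)=\cos\alpha$. Factor $Q$ by Lemma \ref{lem:factor} and
form the matrix $ST$ of Lemma \ref{lem:det}. Since $\theta_j\le\pi/2$, the $n$
largest moduli of its eigenvalues are
\[
\cot\frac{\theta_1}2\ge\dots\ge\cot\frac{\theta_n}2.
\]
Since $S$ is unitary, Lemma \ref{lem:sv} shows that its $n$ largest singular
values are
\[
\cot\frac{r_1}{2n}\ge\dots\ge\cot\frac{r_n}{2n}.
\]
Weyl's inequality \cite{W} states that, for any square matrix and any $k$, the
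product of the $k$ largest moduli of the eigenvalues is at most the product of
the $k$ largest singular values. Taking reciprocals gives \eqref{2.5}. For
$Q_\alpha$ we have $\theta_j=r_j/n$, so equality holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Put $a_j:=\log\cot(\theta_j/2)$ and $a_j':=\log\cot(r_j/(2n))$. These numbers are
nonnegative, and by \eqref{2.5} all partial sums of the sequence $a_j'-a_j$ are
nonnegative. The right derivatives $\varphi_+'(a_j)$ are nonnegative and
nonincreasing in $j$. Convexity and summation by parts therefore give
\[
\sum_{j=1}^k\bigl(\varphi(a_j')-\varphi(a_j)\bigr)\ge
\sum_{j=1}^k\varphi_+'(a_j)(a_j'-a_j)\ge0,
\]
which is \eqref{2.6}. Since $\cosh a_j=1/\sin\theta_j$ and
$\cosh a_j'=1/\sin(r_j/n)$, the choices $\varphi=\log\cosh$ and
$\varphi=\cosh^p=\exp(p\log\cosh)$ give \eqref{2.7}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
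The function $\varphi(a):=\cosh^pa-p\log\cosh a$ has derivative
$p\,(\cosh^pa-1)\tanh a$, which is nonnegative and increasing on $[0,\infty)$.
Apply \eqref{2.6} with this $\varphi$ and $k=n$ to the polynomial $Q/\|Q\|$, so
that $\cos\alpha=|Q(z)|/\|Q\|$. As $2\sin\theta_j=|z-z_j|$, we obtain with the
help of \eqref{2.3} that
\[
2^pU_p(\omega_n;z)+p\log\frac{|Q(z)|}{2^n}\le
2^pF_{n,p}(\alpha)+p\log\frac{2\cos\alpha}{2^n}.
\]
This is \eqref{2.9}, and it is an identity for equally spaced points.

The bound $\|Q\|\ge2$ is classical; we recall the argument. The $n$ solutions of
$w^n=Q(0)$ lie on $\Sp^1$, and the mean of $Q$ over them is $2Q(0)$. Hence
$\|Q\|\ge2$. If equality holds, then $Q(w)=2Q(0)$ at each of these points. The
polynomial $Q(z)-z^n-Q(0)$ then has $n$ zeros and degree less than $n$, so
$Q(z)=z^n+Q(0)$. This proves (a).

For (b) we need the classical estimate
\begin{equation}\label{4.4}
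|Q(z_0e^{it})|\ge\|Q\|\cos(nt/2),\qquad|t|\le\pi/n,
\end{equation}
which also follows from Lemma \ref{lem:factor}. Indeed, apply the lemma with
$\alpha=0$ to $Q(z_0z)/Q(z_0)$. It gives
\[
e^{-int/2}\,\frac{Q(z_0e^{it})}{Q(z_0)}=e^*y(t),\qquad
y(t):=\exp(itS_n/2)\cdots\exp(itS_1/2)\,e.
\]
The curve $y$ lies on the unit sphere of $\C^2=\R^4$, starts at $e$, and has
speed at most $n/2$. Hence $\operatorname{Re}e^*y(t)\ge\cos(nt/2)$ for
$|t|\le\pi/n$, and \eqref{4.4} follows. Now \eqref{2.10} is a consequence of (a),
\eqref{4.4}, and the monotonicity of $F_{n,p}$ on $[0,\pi/2)$.

Finally, (a) with $z=z_0$ gives $U_p(\omega_n;z_0)\le F_{n,p}(0)$, with equality
exactly for equally spaced points. Thus $M_n^p(\Sp^1)\le F_{n,p}(0)$. Equally
spaced points have minimum potential $F_{n,p}(0)$, and so (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entire}]
Let $\psi(x):=(\sin(\pi x)/(\pi x))^2$, so that
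$\sum_{l\in\mathbb Z}\psi(x+l)=1$. For $L\in\mathbb N$ and $x\in\R$ put
\[
f_L(x):=\sum_{l\in\mathbb Z}\psi\Bigl(\frac{x}{2\pi L}+l\Bigr)f(x+2\pi Ll).
\]
Then $f_L$ is continuous and has period $2\pi L$. It satisfies $|f_L|\le1$,
$f_L(0)=f(0)$, and $|f_L(x)-f(x)|\le2\bigl(1-\psi(x/(2\pi L))\bigr)$.

The function $\psi(x/(2\pi L))f(x)$ is integrable on $\R$ and has exponential
type at most $1+1/L$. By the Paley--Wiener theorem its Fourier transform vanishes
outside $(-1-1/L,\,1+1/L)$. Hence
\[
f_L(x)=e^{-ix}q_L(e^{ix/L}),
\]
where $q_L$ is a polynomial of degree at most $2L$ with $|q_L|\le1$ on $\Sp^1$
and $|q_L(1)|=\cos\alpha$. This formula extends $f_L$ to $\C$, and
$|f_L(\xi)|\le e^{|\operatorname{Im}\xi|}$ by the maximum principle. By Vitali's
theorem, $f_L\to f$ locally uniformly in $\C$.

By Hurwitz's theorem, for large $L$ the function $f_L$ has $k$ zeros $\xi_{j,L}$
with $\xi_{j,L}\to\xi_j$. The map $\xi\mapsto e^{i\xi/L}$ is univalent on any
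fixed disk once $L$ is large. So the points $z_{j,L}:=\exp(i\xi_{j,L}/L)$ are $k$
zeros of $q_L$, counted with multiplicity. Multiply $q_L$ by a power of $z$ to
make its degree equal to $2L$. The first inequality in \eqref{2.7} holds for the
$k$ zeros with the smallest $\theta_j$, and hence for any $k$ zeros. Therefore
\[
\prod_{j=1}^k\frac{2L\,|1-z_{j,L}|}{1+|z_{j,L}|}\ge
\prod_{j=1}^k2L\sin\frac{r_j}{2L}.
\]
Letting $L\to\infty$ gives \eqref{2.11}.

Now let $\xi_1,\dots,\xi_k$ be all the zeros of $f$ in $|\xi|<R$. By Jensen's
formula and \eqref{2.11},
\[
\frac1{2\pi}\int_0^{2\pi}\log|f(Re^{it})|\,dt-\log\cos\alpha
=\sum_{j=1}^k\log\frac R{|\xi_j|}
\le\sum_{j=1}^k\log\frac R{r_j}
\le\sum_{j=1}^\infty\log^+\frac R{r_j}.
\]
Jensen's formula for $\cos(\xi+\alpha)$ turns this into \eqref{2.12}.
\end{proof}

\section{Proofs of the results of Section 3}

We smear each point over a ball of volume $V/n$, a device used for Coulomb
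systems by Lieb and Narnhofer \cite{LN}. We then spread out the overlaps of the
balls by partial balayage; see Gustafsson and Sakai \cite{GS}. The following
lemma is the standard form of this construction.

\begin{lemma}\label{lem:bal}
Let $B_1,\dots,B_n$ be open balls in $\R^d$, and let
$g:=\sum_j\mathbf 1_{B_j}$. There are a bounded open set
$\Omega\supset\bigcup_jB_j$ and a continuous function $w\ge0$, vanishing outside
$\Omega$, such that
\begin{equation}\label{5.1}
\Delta w=\mathbf 1_\Omega-g
\end{equation}
in the sense of distributions. Moreover, $\vol\Omega=\sum_j\vol B_j$.
\end{lemma}

\begin{proof}
Choose $R$ with $\bigcup_jB_j\subset B(0,R)$, and let $D:=B(0,2n^{1/d}R)$. Let
$w$ minimize $\int_D\bigl(\frac12|\nabla w|^2+(1-g)w\bigr)$ among the nonnegative
functions in $H_0^1(D)$. We use the basic facts about this obstacle problem
\cite[Chapters II and IV]{KS}. The function $w$ belongs to $W^{2,q}(D)$ for all
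$q<\infty$. It is the least nonnegative function in $H_0^1(D)$ with
$\Delta w\le1-g$. On $\{w>0\}$ it satisfies $\Delta w=1-g$.

Let $W$ be the compactly supported radial solution of
$\Delta W=\mathbf 1_{B(0,n^{1/d}R)}-n\mathbf 1_{B(0,R)}$. It is radially
nonincreasing, hence nonnegative, and $\Delta W\le1-g$. Thus $w\le W$, so $w$ has
compact support in $D$. We extend it by zero.

Almost everywhere on $\{w=0\}$ we have $\Delta w=0$, and therefore $g\le1$. Since
$g$ takes integer values, $g+\Delta w$ equals almost everywhere the indicator
function of $\Omega:=\{w>0\}\cup\bigcup_jB_j$. This is \eqref{5.1}. Integrating
it over $\R^d$ gives the volume of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cartan}]
Define $\delta$ by $n\beta_d\delta^d=V$, and apply Lemma \ref{lem:bal} to the
balls $B_j:=B(\x_j,\delta)$. Then $\vol\Omega=V$. For $m>0$ let
\[
G_m(\x):=(2\pi)^{-d/2}\Bigl(\frac m{|\x|}\Bigr)^{d/2-1}K_{d/2-1}(m|\x|)
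\]
be the fundamental solution of $m^2-\Delta$. It is positive and has integral
$m^{-2}$. Convolving \eqref{5.1} with $G_m$ gives
\[
G_m*g=G_m*\mathbf 1_\Omega+w-m^2\,G_m*w.
\]
All the terms are continuous, so this holds at every point. Fix $\x\notin\Omega$.
Since $w(\x)=0$ and $w\ge0$, we obtain
\begin{equation}\label{5.2}
(G_m*g)(\x)\le m^{-2}.
\end{equation}

As $\x\notin B_j$, the function $u:=G_m(\x-\cdot)$ is an integrable solution of
$\Delta u=m^2u$ in $B_j$. By the mean value theorem for this equation, its
average over $B_j$ is $\Phi(m\delta)\,u(\x_j)$, where
\[
\Phi(t):=\Gamma\bigl(\tfrac d2+1\bigr)\,(2/t)^{d/2}\,I_{d/2}(t).
\]
Hence \eqref{5.2} states that
\begin{equation}\label{5.3}
\sum_{j=1}^nG_m(\x-\x_j)\le\frac1{\beta_d\,\delta^d\,m^2\,\Phi(m\delta)},
\qquad m>0.
\end{equation}

Every Riesz kernel with $p>d$ is a positive mixture of the kernels $G_m$. Indeed,
the formula
\[
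\int_0^\infty t^{\mu-1}K_\nu(t)\,dt
=2^{\mu-2}\,\Gamma\Bigl(\frac{\mu-\nu}2\Bigr)\Gamma\Bigl(\frac{\mu+\nu}2\Bigr),
\qquad\mu>|\nu|,
\]
with $\mu=p-d/2+1$ and $\nu=d/2-1$, gives
\[
\frac1{|\mathbf y|^p}=c\int_0^\infty G_m(\mathbf y)\,m^{p-d+1}\,dm,\qquad
c:=\frac{\pi^{d/2}\,2^{\,d+1-p}}{\Gamma(\frac p2)\,\Gamma(\frac{p-d}2+1)}.
\]
Integrate \eqref{5.3} against $c\,m^{p-d+1}\,dm$ and use
$\beta_d\,\Gamma(\frac d2+1)=\pi^{d/2}$. The result is
\[
U_p(\omega_n;\x)\le\frac{c}{\beta_d\,\delta^p}
\int_0^\infty\frac{t^{\,p-d-1}}{\Phi(t)}\,dt=b_{p,d}\,\delta^{-p},
\]
which is \eqref{3.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rd}]
Take positive numbers $V_k<\vol A$ with $V_k\to\vol A$. The set $\Omega$ given by
Theorem \ref{thm:cartan} for $V=V_k$ cannot contain $A$. So there is a point
$\mathbf y_k\in A$ at which \eqref{3.2} holds with $V=V_k$ for all $p>d$. The
potentials are lower semicontinuous, and hence any limit point $\x_0$ of the
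sequence $(\mathbf y_k)$ satisfies \eqref{3.3}. Taking $A=\mathbb B^d$ and
$A=[0,1]^d$ gives \eqref{3.4}.

For $d=1$ we have $\beta_1=2$ and $I_{1/2}(t)=\sqrt{2/(\pi t)}\,\sinh t$. Also,
\[
\int_0^\infty\frac{t^{p-1}}{\sinh t}\,dt=2(1-2^{-p})\,\Gamma(p)\,\zeta(p),\qquad
\Gamma\Bigl(\frac p2\Bigr)\Gamma\Bigl(\frac{p+1}2\Bigr)
=2^{1-p}\sqrt\pi\,\Gamma(p).
\]
Substitution in \eqref{3.1} gives $b_{p,1}=2(1-2^{-p})\zeta(p)$. Thus
$b_{p,1}\beta_1^p=2(2^p-1)\zeta(p)$, which is the value of $\sigma_{p,1}$
\cite{BHRS}. A smaller constant in \eqref{3.2} or \eqref{3.3}, valid for all $n$,
would give a smaller bound for $\sigma_{p,1}$, and this is impossible.
\end{proof}

\end{document}
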